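\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Isom}{{\rm{Isom}}}
\newcommand{\Ric}{{\rm{Ric}}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}
\begin{document}
\title[Manifold cones and the Pan--Rong conjecture]{Manifold cones at infinity
and the Pan--Rong conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove the finite generation conjecture of Pan and Rong, in every dimension,
when the asymptotic cones of the universal cover are homology manifolds, and
deduce it for $n$-manifolds with $b_1\ge n-4$ and for manifolds whose sectional
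curvature has a quadratically decaying lower bound. The main tool is a stability
theorem for fixed point sets of torus actions, which is uniform over all elements
of prime power order.
\end{abstract}
\maketitle

\section{Introduction}

In 1968 Milnor conjectured that a complete manifold with $\Ric\ge0$ has finitely
generated fundamental group \cite{Mil}. Bru\`e, Naber and Semola found
counterexamples in dimensions at least six \cite{BNS1,BNS2}, and Wu and Yan have
given examples in dimensions four and five \cite{WY}. This paper deals with the
non-collapsed form of the problem, due to Pan and Rong \cite{PR}, who conjectured
that $\pi_1(M)$ is finitely generated if $\Ric\ge 0$ and the universal cover
$\widetilde M$ has Euclidean volume growth. Two lines of work on this conjecture
are relevant here.

The first imposes a metric condition on the asymptotic cones of $\widetilde M$.
Pan proved finite generation when their maximal Euclidean factors all have the
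same dimension \cite{Pan19}, and when they are all sufficiently close to one fixed
cone \cite{Pan18}; see also \cite{Hua23}. His critical rescaling method
will be used below.

The second restricts the dimension. Using the work of Bru\`e, Pigati and Semola
on three-dimensional cross-sections \cite{BPS}, H.~Huang and X.-T.~Huang proved
the conjecture in dimension four, and more generally for $n$-manifolds $M$ such
that every asymptotic cone of $M$ itself splits off $\RR^{n-4}$ \cite{HH}. One of
their main steps is that the isotropy groups at infinity are all isomorphic,
provided they have dimension at most one. H.~Huang has since settled dimension
five \cite{Hua26}.

By a {\em{homology $n$-manifold}} we mean a finite-dimensional locally compact ANR
which has the integral local homology of $\RR^n$ at each point; topological
manifolds are examples. In higher dimensions, the difficulty is that a torus acting
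on the asymptotic cones might wind more and more densely into a larger torus as the
scale varies. We use Smith theory to exclude this when the cones are homology
manifolds. The hypothesis on the cones is then purely topological, and there is no
restriction on the dimension or on the rank of the torus:

\begin{theorem}\label{main}
Let $M$ be a complete open $n$-manifold with $\Ric\ge0$ whose universal cover
$\widetilde M$ has Euclidean volume growth. If every asymptotic cone of
$\widetilde M$ is a homology manifold, then $\pi_1(M)$ is finitely generated,
torsion-free and virtually abelian. In other words, it is the fundamental group of
a closed flat manifold.
\end{theorem}

We do not decide the conjecture for all manifolds of dimension six or more.
Theorem~\ref{main} does settle it in the following cases, where the cones need not
be manifolds. Case (ii) contains the finite generation theorems of \cite{HH}, since
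lines lift from the cones of $M$ to those of $\widetilde M$. Case (iii) extends to all
dimensions the finite generation theorem of \cite{Hua26} for groups which are not
torsion groups.

\begin{theorem}\label{cases}
Let $M$ be a complete open $n$-manifold, $n\ge4$, with $\Ric\ge0$ whose universal cover has
Euclidean volume growth. Then $\pi_1(M)$ is finitely generated and virtually abelian
in each of the following cases.
\begin{enumerate}
\item[(i)] $\sec_M\ge -C(1+d(o,\cdot))^{-2}$ for some $o\in M$ and some constant $C$.
\item[(ii)] Every asymptotic cone of $\widetilde M$ splits off $\RR^{n-4}$.
\item[(iii)] Some finitely generated subgroup of $\pi_1(M)$ has Hirsch length at least
$n-4$. This holds in particular if $b_1(M)\ge n-4$.
\end{enumerate}
\end{theorem}

\section{A stability theorem for torus actions}\label{stab}

We start by collecting what is needed about asymptotic cones. Throughout, $(X,x)$ is a
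complete simply connected $n$-manifold with $\Ric\ge0$ and Euclidean volume growth.
An asymptotic cone $(Y,y)$ is a pointed Gromov--Hausdorff limit of $(r_i^{-1}X,x)$
with $r_i\to\infty$. By \cite{CC96,CC97,CC00}, it is a metric cone of dimension $n$ with
vertex $y$ over a compact cross-section. Moreover
\begin{align}\label{splitting}
Y=\RR^k\times C(Z),\qquad \Isom(Y)=\Isom(\RR^k)\times\Isom(Z),
\end{align}
where $C(Z)$ contains no line and $\Isom(Z)$ is a compact Lie group. The copy of
$\RR^k$ through $y$ is the set of all vertices of $Y$. The stabilizer $\Isom(Y,y)$ is
compact, and it acts on the one-point compactification $\Sigma=Y\cup\{\infty\}$,
fixing $y$ and $\infty$. As $\Sigma$ is the suspension of the cross-section, if $Y$ is
a homology manifold then $\Sigma$ is a compact orientable homology manifold with the
integral cohomology of $S^n$.

We use \v Cech cohomology. For $R=\ZZ$ or $\ZZ/p$, an {\em{$R$-sphere of dimension $d$}}
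is a finite-dimensional compact metrizable space with the $R$-cohomology of $S^d$.
The fixed point set of a group $L$ in $A$ is denoted by $A^L$, and Borel equivariant
cohomology by $H_L^*$. Only a bounded range of degrees will occur, so the latter can be
computed with a compact approximation to the universal bundle. The following facts
are classical; see \cite{Bor}, in particular Chapters VI and XIII, and
\cite[Chapters III and VII]{Bre}.
\begin{enumerate}
\item[(T1)] (Smith) If a finite $p$-group acts on a $\ZZ/p$-sphere of dimension $d$, then
its fixed point set, if non-empty, is a $\ZZ/p$-sphere of dimension at most $d$.
\item[(T2)] (Floyd) Let a torus $T$ act, with a fixed point, on a compact homology manifold
which is a $\ZZ$-sphere. Then there are only finitely many isotropy groups, and the fixed
point set of each subtorus $S$ is a $\ZZ$-sphere. We denote its dimension by $d(S)$.
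\item[(T3)] (Borel) In this situation, for each subtorus $S_0$,
$$d(S_0)-d(T)=\sum_S\big(d(S)-d(T)\big),$$
where $S$ runs over the subtori of codimension one containing $S_0$.
\item[(T4)] Let $L$ act on an $R$-sphere $A$ of dimension $d$, fixing a point $*$. Suppose that
$L$ is a torus, or that $L=R=\ZZ/p$. Then some class in $H^d_L(A,*;R)$ restricts to a
generator of $H^d(A,*;R)$. Any such {\em{Thom class}} is a basis of $H_L^*(A,*;R)$ over
$H^*(BL;R)$. If $L=\ZZ/p$, restriction to $A^L$ is injective in degrees above the covering
dimension of $A$, so a Thom class has non-zero restriction to $A^L$.
\end{enumerate}

Let $Y$ be an asymptotic cone which is a homology manifold. If the order of
$t\in\Isom(Y,y)$ is a power of a prime $p$, we define
\begin{align}
\delta_Y(t)=\mbox{the dimension of the $\ZZ/p$-sphere $\Sigma^{\langle t\rangle}$}.
\end{align}
We count the identity as having prime power order, with $\delta_Y(1)=n$.

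Next, let each $(Y_i,y_i)$ be a rescaling of $(X,x)$, or an asymptotic cone which is a
homology manifold. Let a compact Lie group $L$ act isometrically on every $Y_i$, and let
$\varphi_i:L\to\Isom(Y,y)$ be continuous homomorphisms. We say that $Y_i$ {\em{converges to $Y$
along $\varphi_i$}} if there are $\epsilon_i\to0$ and pointed Gromov--Hausdorff
$\epsilon_i$-approximations $h_i$ from $Y_i$ to $Y$ such that $d(ty_i,y_i)\le\epsilon_i$ and
\begin{align}\label{along}
d\big(h_i(tz),\varphi_i(t)h_i(z)\big)\le\epsilon_i
\end{align}
for all $t\in L$ and $z\in B_{1/\epsilon_i}(y_i)$.

\begin{theorem}\label{stability}
Let $Y_i$ and $Y$ be asymptotic cones which are homology manifolds. Let a torus $T$ act
isometrically on each $Y_i$, fixing $y_i$, and suppose that $Y_i$ converges to $Y$ along
homomorphisms $\varphi_i$ from $T$ to a torus $T'\subset\Isom(Y,y)$. Then there is $i_0$ such
that
\begin{align}\label{deltaeq}
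\delta_{Y_i}(t)=\delta_Y(\varphi_i(t))
\end{align}
for all $i\ge i_0$ and all $t\in T$ of prime power order.
\end{theorem}

The point is that $i_0$ does not depend on $t$. The idea of comparing the fixed point
sets of nearby actions by Smith theory goes back to Floyd \cite[Chapter VI]{Bor}.
We will compare all the spaces inside one Banach space. Choose a metric $d_\Sigma$ on
$\Sigma$ which is invariant under $\Isom(Y,y)$, let $B$ be the space of continuous functions
on $\Sigma$ with the supremum norm, and embed $\Sigma$ in $B$ by
$$a\longmapsto d_\Sigma(a,\cdot)-d_\Sigma(\infty,\cdot).$$
The group $\Isom(Y,y)$ acts on $B$ by linear isometries, the embedding is equivariant, and
$\infty$ goes to $0$. From now on we regard $\Sigma$ as a subset of $B$. Since it is an
ANR, there is a retraction $\rho$ of a neighborhood onto $\Sigma$; this need not be
equivariant. Put $\Sigma_i=Y_i\cup\{\infty\}$, and give $h_i$ the value $\infty$ outside
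$B_{1/\epsilon_i}(y_i)$.

\begin{lemma}\label{degree}
Suppose that $Y_i$ converges to $Y$ along $\varphi_i:L\to\Isom(Y,y)$. Then there are continuous
maps $j_i:(\Sigma_i,\infty)\to(B,0)$ such that
$$j_i(tz)=\varphi_i(t)j_i(z),\qquad \sup\|j_i-h_i\|\to0 .$$
For large $i$, the map $\rho\circ j_i$ induces an isomorphism
$H^n(\Sigma,\infty;\ZZ)\to H^n(\Sigma_i,\infty;\ZZ)$.
\end{lemma}

\begin{proof}
The inclusion $Y\to B$ is uniformly continuous and tends to $0$ at infinity. So a partition of
unity gives continuous compactly supported maps $j_i':Y_i\to B$ with
$\sup\|j_i'-h_i\|\to0$. By \eqref{along}, the averages
$$j_i(z)=\int_L\varphi_i(t)^{-1}j_i'(tz)\,dt$$
have the first two properties.

Both $Y$ and $Y_i$ are connected orientable homology manifolds, so both cohomology groups
are infinite cyclic, and we have to compute a degree. Let $a\in Y$ be a regular point, and
let $a_i\in Y_i$ converge to $a$. By the Reifenberg theorem of
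\cite[Section 5 and Appendix 1]{CC97}, there are uniformly bi-H\"older embeddings $u_i$ of
the closed unit ball $D\subset\RR^n$ into $Y_i$, with $u_i(0)=a_i$, whose images contain balls
of a fixed radius about $a_i$. Any subsequence has a further subsequence converging to an
embedding $u$ of $D$ onto a neighborhood of $a$. Along it, $(\rho\circ j_i)^{-1}(a)$ is
eventually contained in $u_i(\frac12D)$, and $\rho\circ j_i\circ u_i\to u$ uniformly. Hence the
degree of $\rho\circ j_i$ is, up to sign, the local degree of $u$ at $0$, which is $\pm1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stability}]
Suppose that, along a subsequence, \eqref{deltaeq} fails for an element $t_i$ whose order is a
power of the prime $p_i$. We may assume that either $p_i=p$ is constant, or $p_i\to\infty$. Put
$R=\ZZ/p$ in the first case and $R=\ZZ$ in the second.

Let $\cF$ be the set of intersections of isotropy groups of $T'$ on $\Sigma$. It is finite by (T2),
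and it contains $T'$ and the trivial group. For a subgroup $Q\subset T'$, let $\widehat Q$ be the
smallest member of $\cF$ containing $Q$, so that $\Sigma^Q=\Sigma^{\widehat Q}$. Let $\cF_R$ consist of
those $F\in\cF$ for which $\Sigma^F$ is an $R$-sphere, and call its dimension $d_F$. For large $i$,
\begin{align}\label{inFR}
\widehat Q\in\cF_R\quad\mbox{for every finite $p_i$-subgroup $Q\subset T'$}.
\end{align}
In the first case this is (T1). In the second, $p_i$ eventually exceeds the number of components of
every member of $\cF$. Then $Q$ lies in the identity component $S$ of $\widehat Q$, so
$\Sigma^{\widehat Q}=\Sigma^S$, and (T2) applies.

For each $F\in\cF_R$ the torus $T'/F$ acts on $\Sigma^F$, and we choose a Thom class
$\tau_F\in H^{d_F}_{T'/F}(\Sigma^F,\infty;R)$. If $F\subset F'$ are in $\cF_R$, then $\tau_{F'}$ pulls
back to a Thom class for the action of $T'/F$ on $\Sigma^{F'}$. So by (T4),
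\begin{align}\label{relation}
\tau_F=e_{F,F'}\cdot\tau_{F'}\quad\mbox{in } H^*_{T'/F}(\Sigma^{F'},\infty;R)
\end{align}
for some $e_{F,F'}\in H^*(B(T'/F);R)$. Let $U_F$ be the open $\eta$-neighborhood of $\Sigma^F$ in the
subspace $B^F$, and note that $U_{F'}\subset U_F$. The \v Cech cohomology of a closed subset of a
metrizable space is the direct limit of that of its neighborhoods, and we have only finitely many
classes and relations. We can therefore fix $\eta>0$ such that each $\tau_F$ extends to a class in
$H^*_{T'/F}(U_F,0;R)$, the relations \eqref{relation} hold on $U_{F'}$, and the ordinary class underlying
$\tau_{\{1\}}$ is the pull-back by $\rho$ of a generator of $H^n(\Sigma,\infty;R)$.

For a subgroup $P\subset\langle t_i\rangle$, write $F(P)=\widehat{\varphi_i(P)}$, which is in $\cF_R$ by
\eqref{inFR}. We claim that for large $i$, and all such $P$,
\begin{align}\label{near}
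{\rm{dist}}\big(j_i(z),\Sigma^{F(P)}\big)<\eta\quad\mbox{for all } z\in\Sigma_i^P.
\end{align}
Otherwise, along a subsequence there are groups $P_i$ and points $z_i$ violating \eqref{near} such that
$F(P_i)=F$ is constant, $j_i(z_i)\to a\in\Sigma$, and $\varphi_i(P_i)$ converges in the Hausdorff sense to a
closed subgroup $Q$. Since $\varphi_i(P_i)$ fixes $j_i(z_i)$, the group $Q$ fixes $a$. The Lie group
$T'/Q$ has no small subgroups, so $\varphi_i(P_i)\subset Q$ for large $i$. Thus
$a\in\Sigma^{\varphi_i(P_i)}=\Sigma^F$, which is a contradiction.

Now fix a large $i$. Averaging over $F$ defines a projection $\pi_F:B\to B^F$ of norm at most one, which
commutes with $T'$ and is the identity on $\Sigma^F$. By \eqref{near} we obtain equivariant maps
$$f_P=\pi_{F(P)}\circ j_i:(\Sigma_i^P,\infty)\longrightarrow(U_{F(P)},0).$$
If $P\subset P'$ and $z\in\Sigma_i^{P'}$, then $f_P(z)$ and $f_{P'}(z)$ both lie in $B^{F(P)}$, at distance
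less than $\eta$ from one and the same point of $\Sigma^{F(P')}$. So the linear homotopy between $f_P$ and
$f_{P'}$ on $\Sigma_i^{P'}$ stays in $U_{F(P)}$. It is equivariant and preserves the base point.

Let $u_P\in H^{d_{F(P)}}(\Sigma_i^P,\infty;\ZZ/p_i)$ be the ordinary class underlying
$f_P^*\tau_{F(P)}$, reduced modulo $p_i$. We show by induction on the order of $P$ that $u_P\ne0$. For the
trivial group this is Lemma~\ref{degree}. Suppose that $u_P\neq0$ and that $P$ has index $p_i$ in $P'$, and
write $F=F(P)$, $F'=F(P')$. The group $L=P'/P$ acts on $\Sigma_i^P$, with fixed point set $\Sigma_i^{P'}$, and
$\varphi_i$ induces a homomorphism $L\to T'/F$. Hence $f_P^*\tau_F$ defines a class
$$\tilde u\in H_L^{d_F}(\Sigma_i^P,\infty;\ZZ/p_i).$$
By (T1), $\Sigma_i^P$ is a $\ZZ/p_i$-sphere. As $u_P\ne0$, its dimension is $d_F$ and $\tilde u$ is a Thom
class. By (T4), the restriction of $\tilde u$ to $\Sigma_i^{P'}$ is non-zero. By the homotopy above and
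\eqref{relation}, this restriction is a multiple of $f_{P'}^*\tau_{F'}$. The homomorphism $L\to T'/F'$ is
trivial, so
$$f_{P'}^*\tau_{F'}=1\otimes u_{P'}\in H^*(BL;\ZZ/p_i)\otimes H^*(\Sigma_i^{P'},\infty;\ZZ/p_i).$$
Therefore $u_{P'}\ne0$, and the induction is complete.

Taking $P=\langle t_i\rangle$, we get $\delta_{Y_i}(t_i)=d_{F(P)}=\delta_Y(\varphi_i(t_i))$, contrary to the
choice of $t_i$.
\end{proof}

For a linear action, the function $\delta$ bounds the weights of the torus. The next proposition is the form
of this fact which survives for topological actions.

\begin{proposition}\label{nowinding}
Let $Y$ be an asymptotic cone which is a homology manifold, and let $T'\subset\Isom(Y,y)$ be a torus. Let
$\psi_i:T\to T'$ be homomorphisms of tori whose images converge to $T'$ in the Hausdorff sense. If
$\delta_Y(\psi_i(t))$ is independent of $i$ for every $t\in T$ of prime power order, then $\psi_i$ is
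surjective for large $i$.
\end{proposition}

\begin{proof}
We may assume that $T'$ is non-trivial. Let $S_1,\dots,S_l$ be the subtori of $T'$ of codimension one with
$d(S_\alpha)>d(T')$, and let $S_0$ be the identity component of their intersection. Applying (T3) to $S_0$ and
to the trivial subtorus gives $d(S_0)=n$. A proper closed subset of a connected homology $n$-manifold has no
cohomology in degree $n$, so $S_0$ fixes all of $\Sigma$, and is trivial. Choose characters $\chi_\alpha$ of $T'$
with kernel $S_\alpha$. They span a subgroup of finite index in the character group, so $\psi_i$ is determined by
the characters $\chi_\alpha\circ\psi_i$.

Let $N\subset T'$ be the union of the isotropy groups other than $T'$. By (T2) it is closed and nowhere dense, so
it does not contain the image of some $\psi_{i_1}$. Write $T=\RR^r/2\pi\ZZ^r$. The closed set
$A=\psi_{i_1}^{-1}(N)$ then misses an open ball in $T$, of radius $\eta$ say.

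Suppose that the order of $t\in\ker(\chi_\alpha\circ\psi_i)$ is a power of $p$. Since the elements of $p$-power
order are dense in $S_\alpha$ and there are finitely many isotropy groups, $\psi_i(t)$ lies in a finite $p$-subgroup
of $S_\alpha$ having the same fixed point set as $S_\alpha$. So by (T1),
$$\delta_Y(\psi_{i_1}(t))=\delta_Y(\psi_i(t))\ge d(S_\alpha)>d(T').$$
Thus $\psi_{i_1}(t)$ fixes a point outside $\Sigma^{T'}$, which means that $t\in A$.

In particular $\chi_\alpha\circ\psi_i$ is non-trivial. Write it additively as $m\lambda$, where $\lambda\in\ZZ^r$ is
primitive and $m\ge1$, and let $q=p^e$, $e\ge0$, be a divisor of $m$. The group $\ker(q\lambda)$ is the product of a torus
with $\ZZ/q$, so its elements of $p$-power order are dense in it. Hence $\ker(q\lambda)\subset A$. Every point of $T$ is
within $\pi/(q|\lambda|)$ of this kernel, and so
$$q|\lambda|\le\pi/\eta.$$
This bounds $\lambda$ and all the prime powers dividing $m$, independently of $i$. Consequently there are only finitely
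many distinct $\psi_i$. Their images converge to $T'$, and so are eventually equal to $T'$.
\end{proof}

Lemma~\ref{degree} also rules out torsion. For a cone which splits off $\RR^{n-3}$, a closely related statement was proved by
a different method in \cite[Section 3]{HH}.

\begin{proposition}\label{torsion}
If one asymptotic cone of $X$ is a homology manifold, then no non-trivial finite group acts freely and isometrically on $X$.
\end{proposition}

\begin{proof}
Suppose that $L=\ZZ/p$ acts freely, and let $Y_i=r_i^{-1}X$ converge to the given cone $Y$. The orbit $Lx$ is bounded, so a
subsequence converges along a fixed homomorphism $L\to\Isom(Y,y)$. Extend a Thom class $\tau\in H^n_L(\Sigma,\infty;\ZZ/p)$ to a
small invariant neighborhood of $\Sigma$ in $B$. By Lemma~\ref{degree}, for large $i$ the class
$$j_i^*\tau\in H^n_L(\Sigma_i,\infty;\ZZ/p)=H^n_c(X/L;\ZZ/p)$$
pulls back to a generator of $H^n_c(X;\ZZ/p)$. But the covering $X\to X/L$ has $p$ sheets, and $L$ preserves the orientation if $p$ is
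odd. So this covering induces the zero map on $H^n_c(\,\cdot\,;\ZZ/p)$, a contradiction.
\end{proof}

\section{Finite generation of the fundamental group}\label{fg}

We now apply the results of Section~\ref{stab} to prove Theorems~\ref{main} and~\ref{cases}. For a discrete group $\Gamma$ of isometries of $X$,
let $\Omega(X,\Gamma)$ be the set of equivariant Gromov--Hausdorff limits $(Y,y,G)$ of $(r_i^{-1}X,x,\Gamma)$, $r_i\to\infty$, in the sense of \cite{FY}. This
convergence is metrizable, and $\Omega(X,\Gamma)$ is compact, connected and invariant under rescaling; see \cite[Section 2]{Pan19}. The group $G$ is closed in
$\Isom(Y)$, and it is nilpotent if $\Gamma$ is.

We call $(Y,y,G)$ {\em{split}} if $G=V\times K$, where $V$ is a linear subspace of the factor $\RR^k$ in \eqref{splitting}, acting by translations, and $K$ is
the isotropy group $G_y$. A split triple is unchanged by rescaling, and its orbit $Gy$ is an affine subspace of $\RR^k$. The next lemma is in substance contained in
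\cite{Pan19,Pan18}.

\begin{lemma}\label{updown}
Let $\Gamma$ be nilpotent and $(Y,y,G)\in\Omega(X,\Gamma)$. Then $(\lambda Y,y,G)$ converges to a split triple $(Y,y,V\times K)$ as $\lambda\to0$, and to a split triple
$(Y,y,V'\times G_y)$ as $\lambda\to\infty$. The group $G_y$ is a closed subgroup of $K$. If $G_y=K$ and $\dim V'\ge\dim V$, then $(Y,y,G)$ is split.
\end{lemma}

\begin{proof}
A nilpotent group of Euclidean isometries whose linear parts have no common non-zero fixed vector has a fixed point. Indeed, a non-trivial central element cannot be a translation,
so the set on which its displacement is least is a proper invariant affine subspace, and we can use induction on the dimension.

Let $W\subset\RR^k$ be the space of vectors fixed by the linear parts of $G$. Apply the above to $\RR^k/W$, and take as origin a vertex $e\in\RR^k$ lying over a fixed point. Each $g\in G$ is
then the product of a translation $v(g)\in W$ and an isometry $\kappa(g)$ fixing $e+W$ pointwise, and $v$ and $\kappa$ are homomorphisms. Let $V$ be the span of $v(G)$, and $K$ the closure of
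$\kappa(G)$. As $K$ is compact, $v(G)$ is closed, and so it is cocompact in $V$. Dilating about $e$ replaces $G$ by $\{(\lambda v(g),\kappa(g))\}$, which converges to $V\times K$ as $\lambda\to0$,
while the base point tends to $e$. This is the first limit.

If we dilate about $y$ instead and let $\lambda\to\infty$, the limit group is generated by $G_y$ and the translations in the tangent space $V'$ at $y$ of the embedded submanifold $Gy\subset\RR^k$. This
group is nilpotent, so $G_y$ acts on $V'$ by unipotent orthogonal maps, that is, trivially. This is the second limit.

If $g$ fixes $y$ then $v(g)=0$, so $G_y\subset K$. If $G_y=K$, then $G=v(G)\times K$, and $V'$ is the identity component of $v(G)$. If also $\dim V'\ge\dim V$, then $v(G)=V$.
\end{proof}

We refer to these two limits as the {\em{blow-down}} and the {\em{blow-up}}. Both belong to $\Omega(X,\Gamma)$.

\begin{theorem}\label{allsplit}
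Suppose that every asymptotic cone of $X$ is a homology manifold, and that $\Gamma$ is nilpotent. Then every element of $\Omega(X,\Gamma)$ is split.
\end{theorem}

To prove this, choose among the split elements of $\Omega(X,\Gamma)$ one, say $(Y_*,y_*,V_*\times K_*)$, for which
\begin{align}\label{order}
\big(\dim K,\ \#\pi_0(K),\ \dim V\big)
\end{align}
is least in the lexicographic order. The identity component $K^0$ of a compact nilpotent Lie group $K$ is a torus, and we write $T=K_*^0$. Let $\cS$ be the set of split triples
$(Y,y,V\times K)\in\Omega(X,\Gamma)$ such that $\dim V=\dim V_*$, and there is a Lie group isomorphism $\alpha:K_*\to K$ with
$$\delta_Y(\alpha(t))=\delta_{Y_*}(t)\quad\mbox{for all $t\in T$ of prime power order}.$$

\begin{lemma}\label{isolated}
The set $\cS$ is compact, and it has a neighborhood in $\Omega(X,\Gamma)$ which contains no other split triple.
\end{lemma}

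\begin{proof}
Let $(Y_i,y_i,V_i\times K_i)$ be a convergent sequence of split triples. Along a subsequence, $V_i$ converges to a space of translations $V$ of the same dimension, and $K_i$ converges to a group $K$ fixing the base point.
An element $(v,\kappa)$ moves $y_i$ by $|v|$, so the limit is the split triple $(Y,y,V\times K)$. Now apply \cite[Lemma 3.2]{MRW} to the cross-sections. It says that equivariant convergence of compact Lie groups of isometries to
a Lie group is realized by homomorphisms. So there are $\varphi_i:K_i\to K$ satisfying \eqref{along}, whose images converge to $K$. The displacement of $\ker\varphi_i$ on the unit ball tends to zero. Non-collapsed Ricci limit spaces have,
uniformly, no small groups of isometries \cite[Theorem 0.8]{PR}, so $\varphi_i$ is injective for large $i$.

Suppose first that the terms of the sequence lie in $\cS$, with isomorphisms $\alpha_i$, and put $\psi_i=\varphi_i\circ\alpha_i$. Any Hausdorff limit of $\psi_i(T)$ is a closed subgroup of $K^0$ of finite index, and so equals $K^0$. By
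Theorem~\ref{stability}, for all large $i$ we have $\delta_Y(\psi_i(t))=\delta_{Y_*}(t)$ for every $t\in T$ of prime power order. Proposition~\ref{nowinding} gives $\psi_i(T)=K^0$ for large $i$. As $\psi_i(K_*)$ eventually meets every
component of $K$, the map $\psi_i$ is an isomorphism, and the limit lies in $\cS$. Thus $\cS$ is closed, and hence compact.

Suppose next that the limit lies in $\cS$. By the minimality of \eqref{order}, the injections $\varphi_i$ are isomorphisms. Theorem~\ref{stability} then shows that the terms of the subsequence eventually lie in $\cS$. Since $\cS$ is compact, this
proves the second assertion.
\end{proof}

\begin{remark}{\em
The second half of this proof alone would not suffice. If $\cS$ were defined only by the isomorphism type of $K$, nothing would prevent, for instance, a sequence of circles in $\cS$ from converging to a $2$-torus. The function $\delta$ is what makes
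$\cS$ compact.}
\end{remark}

\begin{proof}[Proof of Theorem \ref{allsplit}]
This is now the critical rescaling argument of \cite{Pan19}. Let $D(r)$ be the distance from $(r^{-1}X,x,\Gamma)$ to $\cS$. It is continuous, and $\liminf_{r\to\infty}D(r)=0$. Suppose that $\Omega(X,\Gamma)\ne\cS$. By Lemma~\ref{isolated}
we can choose $\epsilon$ with $0<\epsilon<\limsup_{r\to\infty}D(r)$ such that every split element of $\Omega(X,\Gamma)$ at distance at most $\epsilon$ from $\cS$ lies in $\cS$. There are then $r_i<s_i$, with $r_i\to\infty$, such that
$$D(r_i)=\epsilon,\qquad D\le\epsilon\ \mbox{ on }[r_i,s_i],\qquad D(s_i)\to0 .$$
We may assume that $(r_i^{-1}X,x,\Gamma)$ converges to a triple $\xi=(Y,y,G)$, whose distance from $\cS$ is $\epsilon$.

If $s_i/r_i$ had a bounded subsequence, some rescaling of $\xi$ would lie in $\cS$, and then so would $\xi$. Hence $s_i/r_i\to\infty$. It follows that $(\lambda Y,y,G)$ is at distance at most $\epsilon$ from $\cS$ for every $\lambda\le1$, and the same holds for
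the blow-down $(Y,y,V\times K)$. Being split, the blow-down lies in $\cS$, and so it minimizes \eqref{order}. Comparing it with the blow-up, we get first $G_y=K$, and then $\dim V'\ge\dim V$. By Lemma~\ref{updown}, $\xi$ is split. So $\xi$ is equal to its blow-down
and lies in $\cS$, which is a contradiction.
\end{proof}

The passage from orbits at infinity to the fundamental group is due to Pan.

\begin{lemma}[\cite{Pan20,Pan21}]\label{orbits}
Suppose that $\Gamma$ acts freely, and that $Gy$ is an affine subspace of $\RR^k$ for every $(Y,y,G)\in\Omega(X,\Gamma)$. Then $\Gamma$ is finitely generated and virtually abelian.
\end{lemma}

\begin{proof}
Let $\Gamma_i$ be generated by the finitely many elements with $d(\gamma x,x)<i$. If $\Gamma$ is not finitely generated, let $r_i\ge i$ be the least value of $d(\gamma x,x)$ on $\Gamma\setminus\Gamma_i$. The sets $\Gamma_ix$ and $(\Gamma\setminus\Gamma_i)x$ are at distance $r_i$,
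so in a limit at the scales $r_i$ the orbit $Gy$ is disconnected. This proves finite generation. By \cite{Pan21}, if all the orbits $Gy$ are geodesic subsets of $Y$ then $X/\Gamma$ has zero escape rate, and zero escape rate implies that $\Gamma$ is virtually abelian. (If
$X/\Gamma$ is compact, then $X$ is flat and this is Bieberbach's theorem.)
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $X=\widetilde M$. By Theorem~\ref{allsplit} and Lemma~\ref{orbits}, every nilpotent subgroup of $\pi_1(M)$ is finitely generated and virtually abelian. Wilking showed that the fundamental group of a complete manifold with $\Ric\ge0$ is finitely generated if all its
abelian subgroups are \cite{Wil}. So $\pi_1(M)$ is finitely generated. It then has a nilpotent subgroup of finite index \cite{Mil,Gro}, and is therefore virtually abelian. It is torsion-free by Proposition~\ref{torsion}. Groups with these three properties are exactly the
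fundamental groups of closed flat manifolds \cite{AK}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cases}]
Again let $X=\widetilde M$.

We first treat case (ii). Write each asymptotic cone as $\RR^{n-4}\times C(Z^3)$. The space $Z^3$ is a non-collapsed ${\rm{RCD}}(2,3)$ space. By \cite[Theorem 1.4]{BPS} it is a topological manifold covered by $S^3$, and by \cite[Theorem 1.11]{BPS} the homeomorphism type
of such spaces is locally constant for the Gromov--Hausdorff topology. The set of asymptotic cones is connected, so all the spaces $Z^3$ are homeomorphic. If some cone splits off $\RR^{n-3}$, then its $Z^3$ is the suspension of a connected space, and hence is $S^3$. In this case
every cone is homeomorphic to $\RR^n$, and Theorem~\ref{main} applies. Otherwise $k=n-4$ in \eqref{splitting} for every cone. When $k$ is the same for all cones, $\pi_1(M)$ is finitely generated by \cite[Theorem A]{Pan19} and virtually abelian by \cite{Pan21}.

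Second, we reduce case (iii) to case (ii). Finitely generated subgroups of $\pi_1(M)$ are virtually nilpotent, and if $b_1(M)\ge n-4$ then one of them maps onto $\ZZ^{n-4}$. So in case (iii) there are finitely generated nilpotent subgroups
$$\{1\}=\Gamma_0\subset\Gamma_1\subset\dots\subset\Gamma_{n-4},$$
each of infinite index in the next. Given an asymptotic cone $Y=\lim r_i^{-1}X$, pass to a subsequence along which every $\Gamma_j$ converges to a group $G_j$. The proof of Lemma~\ref{updown} shows that $G_jy$ is at finite Hausdorff distance from $y+V_j$ for a subspace $V_j\subset\RR^k$,
and so $V_j\subset V_{j+1}$. The function $\gamma\mapsto d(\gamma x,\Gamma_jx)$ is unbounded on $\Gamma_{j+1}$, and changes by a bounded amount when $\gamma$ is multiplied on the right by a generator. Hence for any $c>0$ there are $\gamma_i\in\Gamma_{j+1}$ with
$d(\gamma_ix,\Gamma_jx)=cr_i+O(1)$. Multiplying $\gamma_i$ on the left by an element of $\Gamma_j$, we can arrange that this distance is attained at $x$. In the limit we find a point of $G_{j+1}y$ at distance $c$ from $G_jy$. As $c$ is arbitrary, $V_j\ne V_{j+1}$. Therefore $k\ge n-4$.

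Finally we treat case (i), with $\Gamma=\pi_1(M)$. Let $(Y,y,G)\in\Omega(X,\Gamma)$ and $z\in Y\setminus Gy$, and rescale so that $d(z,Gy)=4$. If $z_i\in r_i^{-1}X$ converges to $z$, then $\sec\ge-C_1$ on $B_3(z_i)$ for large $i$. Here $C_1,C_2,C_3$ depend only on $C$. By Hessian comparison and
the approximation theorem of \cite{GW}, on the annulus $\{\frac12<d(z_i,\cdot)<3\}$ there is a smooth function $u$ with
$$|u-d(z_i,\cdot)|<\tfrac1{10},\qquad|\nabla u|\le2,\qquad\nabla^2u\le C_2 .$$
Fix a smooth non-decreasing function $f$ on $(-\infty,2)$ which vanishes for $s\le\frac32$ and equals $-\log(2-s)$ near $2$. Multiply the metric by $e^{2f(u)}$ on the component of $B_1(z_i)\cup\{u<2\}$ containing $z_i$. The new metric is complete, and it agrees with the old one on $B_1(z_i)$. Since $f'\ge0$ and
$e^{-2f}(f'+f'^2+|f''|)$ is bounded, it has $\sec\ge-C_3$. So $B_{1/2}(z)$ is isometric to the ball about the base point in a pointed limit of complete $n$-manifolds with $\sec\ge-C_3$ and a fixed lower bound on the volume of the unit ball. These limits form a compact family. By Perelman's stability theorem
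\cite{Kap} they are topological manifolds, and for each $\epsilon>0$ there is $\epsilon'>0$, the same for the whole family, such that the $\epsilon'$-ball about the base point contracts in the $\epsilon$-ball. In particular $Y\setminus Gy$ is a topological manifold.

Call $(Y,y,G)$ {\em{full}} if $Gy$ is the entire set of vertices $\RR^k$. If all triples are full, Lemma~\ref{orbits} finishes the proof, so assume that some triple is not. For a triple which is not full we can take $z$ above to be a vertex. Then $Y$ is its own tangent cone at $z$, so it is a topological manifold and an
Alexandrov space of non-negative curvature.

We claim that the homotopy type of the cross-section is locally constant on $\Omega(X,\Gamma)$. It is enough to consider a sequence $(Y_i,y_i,G_i)\to(Y,y,G)$ in which either no term is full, or all terms are full and have the same $k$. In the first case the cross-sections are a non-collapsing sequence of Alexandrov spaces of
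curvature at least $1$, and the stability theorem applies. In the second case
$$Y_i=\RR^k\times C(Z_i),\qquad Y=\RR^k\times C(Z_\infty),\qquad Z_i\to Z_\infty,$$
and the orbits $G_iy_i$ and $Gy$ are the factors $\RR^k$. Apply the local contractibility found above at the points at distance $4$ from $\RR^k$, and project the contractions to $Z_i$ and $Z_\infty$. This shows that these compact spaces have a common contractibility function. Their dimension is at most $n$, so $Z_i$ is homotopy
equivalent to $Z_\infty$ for large $i$ by \cite{Pet}. The cross-sections are their joins with $S^{k-1}$, and the claim follows.

Since $\Omega(X,\Gamma)$ is connected and one cone is a manifold, every cross-section has the homology of $S^{n-1}$. Now let $(Y,y,G)$ be full. Then $Y=\RR^k\times C(Z)$ is a manifold away from $\RR^k$, so $Z$, and hence $Y$, is an ANR. At a point of $\RR^k$ the local homology of $Y$ is the reduced homology of the cross-section,
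shifted by one. Thus every asymptotic cone of $X$ is a homology manifold, and Theorem~\ref{main} completes the proof.
\end{proof}

\end{document}
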